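\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\de{\delta}\def\la{\lambda}
\def\lan{\langle}\def\ran{\rangle}
\def\T{\mathcal T}\def\Q{\mathcal Q}\def\W{\mathcal W}\def\V{\mathcal V}
\def\M{\mathcal M}\def\LT{\mathcal L_T}\def\Ro{\mathring R}
\def\dv{\operatorname{div}}\def\tr{\operatorname{tr}}
\def\bdv{\overline{\operatorname{div}}\,}\def\Ric{\operatorname{Ric}}
\def\Spin{\operatorname{Spin}}\def\Cas{\operatorname{Cas}}

\begin{document}

\title[Stable Sasaki--Einstein manifolds]{The Einstein operator on Sasaki--Einstein manifolds and stable metrics with Killing spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
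We study the Einstein operator $\Delta_E$ on a closed Sasaki--Einstein manifold. The transverse traceless tensors split into four invariant subspaces:
\begin{itemize}
\item on three of them, $\Delta_E$ is a horizontal Laplacian plus a polynomial in the Reeb field;
\item on the fourth, its eigenvalues are positive, and are explicit functions of those of the Hodge Laplacian on $1$-forms.
\end{itemize}
We use this splitting to decide the stability of the simply connected Sasaki--Einstein circle bundles over all compact Hermitian symmetric spaces. In particular,
$$Sp(3)/SU(3),\qquad SU(l+m)/(SU(l)\times SU(m))\ \ (l\ge3,\ m\ge4),\qquad \Spin(2m)/SU(m)\ \ (m\ge8)$$
are strictly stable for Perelman's entropy and attract the Ricci flow. Thus a manifold with real Killing spinors can be stable without having constant curvature.
\end{abstract}

\maketitle

\section*{Introduction}

Let $g$ be a metric on a closed manifold with $\Ric=\Lambda g$, $\Lambda>0$. The second variation of the Einstein--Hilbert action on trace-free, divergence-free symmetric $2$-tensors (TT-tensors) is governed by the \emph{Einstein operator}
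$$\Delta_E=\nabla^*\nabla-2\Ro .$$
We call $g$ \emph{stable} if $\Delta_E$ is strictly positive on TT-tensors, and \emph{unstable} if it has a negative eigenvalue there. For Perelman's entropy $\nu$, the first nonzero eigenvalue $\la_1$ of the Laplacian on functions also matters \cite{CHI,CH}. Leaving the round sphere aside, we call $g$ \emph{$\nu$-stable} if it is stable and $\la_1>2\Lambda$. We call it \emph{$\nu$-unstable} if it is unstable or $\la_1<2\Lambda$.

Stable metrics with $\Lambda>0$ are scarce. Symmetric spaces were studied by Koiso \cite{Ko1} and by Cao and He \cite{CH}. Non-symmetric examples appeared only recently, among normal homogeneous spaces \cite{SSW,Sch}.

A parallel spinor forces $\Delta_E\ge0$ \cite{DWW}. For real Killing spinors the evidence has pointed the other way. Sasaki--Einstein manifolds with $b_2>0$ are unstable, and so are nearly parallel $G_2$-manifolds with $b_3>0$ \cite{SWW2} and strict nearly K\"ahler $6$-manifolds with $b_2+b_3>0$ \cite{SWW1}. Closest to our subject is the work of C.~Wang and M.~Y.~Wang \cite{WW} on circle bundles over Hermitian symmetric spaces. They showed that $SO(n+2)/SO(n)$ and $Sp(m)/SU(m)$, $m\ge4$, are unstable. They also showed that $E_6/\Spin(10)$, $E_7/E_6$ and $SU(m+2)/(SU(2)\times SU(m))$ are $\nu$-unstable.

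These results leave a basic question, to which we know no earlier answer: \emph{can a closed manifold with a real Killing spinor be stable, or $\nu$-stable, without having constant curvature?}

\medskip

We show that it can. Simply connected Sasaki--Einstein manifolds carry real Killing spinors \cite{Bar}, and we prove the following.
\begin{enumerate}
\item[(a)] On every closed Sasaki--Einstein manifold of dimension at least $5$, stability is decided by horizontal tensors of pure type whose frequency along the Reeb field lies in an explicit bounded interval (Theorem \ref{dec} and Corollary \ref{criterion}).
\item[(b)] Among the simply connected Sasaki--Einstein circle bundles over Hermitian symmetric spaces, other than spheres, the $\nu$-stable ones are exactly those listed in the abstract. The stable ones are determined as well (Theorem \ref{main}).
\item[(c)] There is a $\nu$-stable $7$-manifold with Killing spinors and non-constant curvature. Its fundamental group is $\mathbb Z_3$ (Proposition \ref{seven}).
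\end{enumerate}

A few remarks on these results are in order.
\begin{itemize}
\item The total space can be stable when the base is not. This happens for $Sp(3)/SU(3)$, of dimension $13$, since $Sp(3)/U(3)$ is unstable \cite{Ko1}.
\item The margins can be very small. On $Sp(3)/SU(3)$ we have $2\Lambda=24$ and $\la_1=24+\frac1{16}$, and our lower bound for $\Delta_E$ on tensors lifted from the base is $1$. For this reason we need exact formulas for $\Delta_E$.
\item Nothing is claimed about nearly K\"ahler or proper nearly parallel $G_2$-manifolds.
\end{itemize}

\medskip
\noindent\emph{Outline of the method.}
\medskip

An instability proof needs one test tensor, whereas a stability proof must control all of them. The difficulty is that $\Delta_E$ mixes horizontal and vertical components.

M\"uller, Peloso and Ricci \cite{MPR} met the same difficulty for the Hodge Laplacian on the Heisenberg group, and our scheme is theirs. They isolate the horizontal $(p,q)$-forms annihilated by $\partial^*$ and $\bar\partial^*$. On these forms the Laplacian is the sublaplacian plus a polynomial in the central derivative. The remaining forms are parametrized by forms of lower degree. What is left is at worst a $2\times2$ matrix of commuting operators, which they diagonalize by means of a square root.

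Here the first role is played by the spaces $W^{2,0}$, $W^{1,1}$, $W^{0,2}$ of horizontal TT-tensors of pure type. The remaining TT-tensors are parametrized by pairs of coclosed $1$-forms, on which $\Delta_E$ becomes
$$\M=\begin{pmatrix}\Delta-4n&2\\ 2(\Delta-4n)&\Delta+4\end{pmatrix},\qquad \dim M=2n+1 .$$
The determinant $\Delta(\Delta-4n)$ is non-negative by Bochner's formula. So only the three horizontal spaces can destabilize the metric, and on them we use Weitzenb\"ock identities.

We derive $\M$ on the metric cone, a device long used for such problems \cite{GHP,HS}. Square-root formulas relating different Laplacians are also familiar from Kaluza--Klein spectra \cite{DNP}. The splitting by type on K\"ahler--Einstein manifolds, and the base case $q=0$ of \eqref{b} below, are due to Koiso \cite{Ko2}; see \cite{vC} for infinitesimal deformations in the Sasakian case. For recent work on forms on Sasakian manifolds see \cite{HRW}.

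\section{Horizontal tensors and the Einstein operator}

We refer to \cite{Besse,BG} for the standard facts recalled here. Tensors are complex-valued, and $\lan\,,\ran$ is the Hermitian $L^2$-product. Our conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and
$$(\Ro h)(X,Y)=\sum_i h\big(R(e_i,X)Y,e_i\big),\qquad \dv h=\sum_i(\nabla_{e_i}h)(e_i,\cdot).$$
The Hodge Laplacian is denoted by $\Delta$. On an Einstein manifold $\Delta_E$ preserves the space $\T$ of smooth TT-tensors, and on a Ricci-flat one $\dv\Delta_E=\Delta\dv$. We set $\Q(h)=\lan\Delta_Eh,h\ran$.

From now on $(M,g)$ is a closed connected Sasaki--Einstein manifold of dimension $2n+1\ge5$. This means that the cone $C=\mathbb R_+\times M$, with metric $dr^2+r^2g$, is Ricci-flat and K\"ahler. In particular $\Ric=2n\,g$.

Let $J$ be the complex structure of $C$ and let $V=r\partial_r$. The Reeb field $T=JV$ is a unit Killing field on $M=\{r=1\}$. The bundle $H=T^\perp\subset TM$ is $J$-invariant, and
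\begin{equation}\label{nablaT}
\nabla_TT=0,\qquad\nabla_XT=JX\quad(X\in H).
\end{equation}
The local quotients of $M$ by the flow of $T$ are K\"ahler--Einstein with constant
$$E=2n+2 .$$

A symmetric tensor $h$ is \emph{horizontal} if $h(T,\cdot)=0$. The operator
$$J_*h=h(J\cdot,\cdot)+h(\cdot,J\cdot)$$
has eigenvalues $2i,0,-2i$ on horizontal tensors, corresponding to the \emph{types} $(2,0)$, $(1,1)$, $(0,2)$. We write $W^{2,0}$, $W^{1,1}$, $W^{0,2}$ for the spaces of horizontal elements of $\T$ of these types. A tensor has \emph{charge} $q$ if $\LT h=iqh$.

Let $D$ be the pull-back to $H$ of the Levi-Civita connection of the local quotients, and $R^H$ its curvature. By $Dh=D'h+D''h$ we mean the derivative in horizontal directions only, split by type. The \emph{horizontal Einstein operator} is
$$P=D^*D-2\Ro^H .$$

Greek indices refer to a unitary frame $Z_\al$ of $H^{1,0}$. We put $R_{\al\bar\be\ga\bar\de}=g(R^H(Z_\al,\bar Z_\be)Z_\ga,\bar Z_\de)$, so that $\sum_\al R_{\al\bar\al\ga\bar\de}=E\de_{\ga\de}$. By \eqref{nablaT}, $g([X,Y],T)=-2g(JX,Y)$ for horizontal $X,Y$. Hence, on tensors of charge $q$, second covariant derivatives satisfy
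\begin{equation}\label{comm}
[D_\al,D_{\bar\be}]=R^H(Z_\al,\bar Z_\be)+2q\,\de_{\al\be}.
\end{equation}
Taking the trace and integrating by parts, we obtain
\begin{equation}\label{KN}
\|D'h\|^2-\|D''h\|^2=\begin{cases}2nq\,\|h\|^2&\text{for functions and for type }(1,1),\\ (2nq-2E)\|h\|^2&\text{for type }(2,0).\end{cases}
\end{equation}

\begin{lemma}\label{hor}
Let $h$ be horizontal. Then $\dv h=\sum(D_{e_i}h)(e_i,\cdot)$, the sum being over a frame of $H$. The horizontal part of $\Delta_Eh$ is
$$Ph-(\LT-J_*)^2h+2h+6h(J\cdot,J\cdot).$$
\end{lemma}

\begin{proof}
Let $X,Y,Z\in H$. By \eqref{nablaT}, the only non-vanishing components of $\nabla h$ are
$$(\nabla_Xh)(Y,Z)=(D_Xh)(Y,Z),\qquad(\nabla_Xh)(T,Z)=-h(JX,Z),\qquad\nabla_Th=\LT h-J_*h .$$
Since $\sum h(Je_i,e_i)=0$, this gives the divergence. It also gives
$$\|\nabla h\|^2=\|Dh\|^2+2\|h\|^2+\|\LT h-J_*h\|^2 .$$
O'Neill's formula
$$R^H(X,Y)Z=R(X,Y)Z+g(JY,Z)JX-g(JX,Z)JY-2g(JX,Y)JZ$$
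shows that $\Ro^Hh=\Ro h+3h(J\cdot,J\cdot)$ on $H$. As $\LT-J_*$ is skew-adjoint, polarization of $\Q$ concludes the proof.
\end{proof}

\section{The cone and a $2\times2$ matrix of scalar operators}

A bar marks operators on $C$, and tensors on $M$ are identified with their pull-backs to $C$. The following standard formulas are checked in the Appendix.

\begin{lemma}\label{cone}
If $h$ is a trace-free symmetric tensor on $M$, then $\bdv(r^2h)=\dv h$. If $h\in\T$ and $u$ is a coclosed $1$-form on $M$, then
$$\bar\Delta_E(r^2h)=\Delta_Eh,\qquad\bar\Delta(r^2u)=(\Delta-4n)u,\qquad\bar\Delta u=r^{-2}\Delta u .$$
\end{lemma}

Since $\bar\nabla V$ is the identity, the curvature of $C$ vanishes when one of its arguments is $V$. Therefore every symmetric tensor $K$ on $C$ satisfies
\begin{equation}\label{iV}
\bar\Delta(\iota_VK)=\iota_V\bar\Delta_EK-2\,\bdv K .
\end{equation}
Moreover $J_*$ commutes with $\bar\Delta_E$, because $C$ is K\"ahler.

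For $h\in\T$ we define
$$K_h=J_*(r^2h),\qquad u_h=h(T,\cdot),\qquad w_h=\bdv K_h,\qquad\Psi h=\begin{pmatrix}u_h\\ w_h\end{pmatrix}.$$

\begin{prop}\label{inter}
Both $u_h$ and $w_h$ are coclosed $1$-forms on $M$, and $\Psi\Delta_E=\M\Psi$ on $\T$, where
$$\M=\M(\Delta)=\begin{pmatrix}\Delta-4n&2\\ 2(\Delta-4n)&\Delta+4\end{pmatrix}.$$
\end{prop}

\begin{proof}
The form $u_h$ is coclosed because $\dv h=0$ and $T$ is Killing. Let $h'=\Delta_Eh\in\T$. Then
$$\iota_VK_h=r^2u_h,\qquad\bar\Delta_EK_h=J_*h'=r^{-2}K_{h'} .$$
By Lemma \ref{cone}, identity \eqref{iV} for $K_h$ reads
\begin{equation}\label{row1}
(\Delta-4n)u_h=u_{h'}-2w_h .
\end{equation}
This shows that $w_h$ is the pull-back of a coclosed form on $M$, and it gives the first row of $\M$.

The gradient of $r^{-2}$ is $-2r^{-4}V$, so that
$$r^{-2}\Delta w_h=\bar\Delta\,\bdv K_h=\bdv\bar\Delta_EK_h=\bdv(r^{-2}K_{h'})=r^{-2}(w_{h'}-2u_{h'}).$$
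Thus
\begin{equation}\label{row2}
w_{h'}=\Delta w_h+2u_{h'} ,
\end{equation}
and substituting \eqref{row1} gives the second row.
\end{proof}

For a coclosed form $u$, Bochner's formula reads
$$\lan\Delta u,u\ran=4n\|u\|^2+\tfrac12\|\mathcal L_{u^\sharp}g\|^2 .$$
Hence the eigenvalues $\la$ of $\Delta$ on coclosed $1$-forms satisfy $\la\ge4n$, with equality only for Killing forms. The numerical matrix $\M(\la)$ has trace $2(\la-2n+2)>0$ and determinant $\la(\la-4n)\ge0$. Its eigenvalues are
\begin{equation}\label{mupm}
\mu_\pm(\la)=\la-2n+2\pm2\sqrt{\la+(n-1)^2}\ \ge0 .
\end{equation}

\section{Decomposition of the space of TT-tensors}

Let $\W^{2,0},\W^{1,1},\W^{0,2}$ be the $L^2$-closures of $W^{2,0},W^{1,1},W^{0,2}$. Let $\V$ be the orthogonal complement of their sum in the closure $\overline\T$ of $\T$.

\begin{thm}\label{dec}
Each summand of the orthogonal decomposition
$$\overline\T=\W^{2,0}\oplus\W^{1,1}\oplus\W^{0,2}\oplus\V$$
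is spanned by eigentensors of $\Delta_E$, and $\Delta_E$ acts on it as in Table \ref{t1}. All eigenvalues on $\V$ are strictly positive.
\end{thm}

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|}
\hline
\sc subspace&\sc form of $\Delta_E$\\ \hline
$W^{1,1}$&$P-\LT^2+8$\\ \hline
$W^{2,0}$&$P-\LT^2+4i\LT$\\ \hline
$W^{0,2}$&$P-\LT^2-4i\LT$\\ \hline
$\V$&eigenvalues among the numbers $\mu_\pm(\la)$ in \eqref{mupm}\\ \hline
\end{tabular}
\medskip
\caption{Components of the space of TT-tensors}\label{t1}
\end{table}

\begin{proof}
We first show that $\ker\Psi$ equals $W=W^{2,0}\oplus W^{1,1}\oplus W^{0,2}$. If $u_h=0$, then $h$ is horizontal, and by Lemma \ref{cone}
$$w_h=\dv J_*h=2i(\dv h^{2,0}-\dv h^{0,2}).$$
By Lemma \ref{hor} these two divergences are horizontal forms of types $(1,0)$ and $(0,1)$. So $w_h=0$ if and only if both vanish. In that case $h^{1,1}$ is a TT-tensor too, and the claim follows.

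By Proposition \ref{inter}, $\Delta_E$ preserves $W$. By Lemma \ref{cone} it commutes with $J_*$ on $W$, hence it preserves each of the three summands. The first three rows of the table now follow from Lemma \ref{hor}.

Next, expand $h\in W$ into eigentensors $h_\mu\in\T$. The series converges in $C^\infty$. Let $\Pi_\la$ be an eigenprojection of $\Delta$ on coclosed $1$-forms. Then $\sum_\mu\Pi_\la\Psi h_\mu=0$, and each nonzero term is an eigenvector of $\M(\la)$ with eigenvalue $\mu$. There are at most two such terms, and they are linearly independent. So all terms vanish, that is, $h_\mu\in W$. This proves that the four summands are spanned by eigentensors.

Finally, let $0\ne h\in\V$ satisfy $\Delta_Eh=\mu h$. Then $\Psi h\ne0$, so $\Pi_\la\Psi h\ne0$ for some $\la$. Hence $\mu=\mu_\pm(\la)\ge0$.

Suppose that $\mu=0$. Then \eqref{row2} gives $\Delta w_h=0$, so $w_h=0$. By \eqref{row1}, $u_h$ is a Killing form. The vector field $Y$ dual to its complex conjugate is Killing on $M$, hence on $C$. Since $K_h$ is symmetric and divergence-free, the $1$-form $K_h(Y,\cdot)$ is divergence-free on $C$. Its flux through $\{r\}\times M$ equals $r^{2n+2}\|u_h\|^2$ and must be independent of $r$. Thus $u_h=0$, contradicting $\Psi h\neq0$.
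\end{proof}

\section{Lower bounds on the horizontal subspaces}

In this section $h$ has charge $q$ and $\|h\|=1$, and we put $\rho=\lan\Ro^Hh,h\ran$. The proof of the next lemma is left to the Appendix.

\begin{lemma}\label{cross}
We have
\begin{align*}
\sum\lan D_\ga h_{\al\be},D_\al h_{\ga\be}\ran&=\rho-E+2q&&\text{if }h\in W^{2,0},\\
2\sum\lan D_{\bar\ga}h_{\al\bar\be},D_{\bar\be}h_{\al\bar\ga}\ran&=\rho-E-2q&&\text{if }h\in W^{1,1}.
\end{align*}
\end{lemma}

\begin{prop}\label{bounds}
If $h\in W^{2,0}$, then
\begin{align}
\Q(h)&=q^2+(2n-4)q-2E-2\rho+2\|D''h\|^2,\label{a}\\
\Q(h)&=q^2-2nq+\sum\|D_\ga h_{\al\be}-D_\al h_{\ga\be}\|^2,\label{b}\\
\Q(h)&\ge q^2-(2n+12)q+6E-6\rho .\label{c}
\end{align}
If $h\in W^{1,1}$, then
\begin{align}
\Q(h)&\ge q^2+2n|q|+8-2\rho,\label{d}\\
\Q(h)&\ge(|q|-2)(|q|+2n-2).\label{e}
\end{align}
\end{prop}

\begin{proof}
Let $h\in W^{2,0}$. By Table \ref{t1},
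$$\Q(h)=\|D'h\|^2+\|D''h\|^2-2\rho+q^2-4q .$$
Eliminating $\|D'h\|^2$ by \eqref{KN} gives \eqref{a}. Put $z=\rho-E+2q$. Eliminating $\|D''h\|^2$ instead gives
$$\Q(h)=q^2-2nq+2(\|D'h\|^2-z).$$
By Lemma \ref{cross} this is \eqref{b}. By the same lemma,
$$0\le\sum\|D_\ga h_{\al\be}+D_\al h_{\be\ga}+D_\be h_{\ga\al}\|^2=3\|D'h\|^2+6z .$$
Hence $\Q(h)\ge q^2-2nq-6z$, which is \eqref{c}.

Let $h\in W^{1,1}$. After conjugation we may assume $q\ge0$. By Table \ref{t1} and \eqref{KN},
$$\Q(h)=2\|D''h\|^2+2nq-2\rho+q^2+8 ,$$
which gives \eqref{d}. Lemma \ref{cross} and the Cauchy--Schwarz inequality give
$$\|D''h\|^2=2\sum\|D_{\bar\ga}h_{\al\bar\be}\|^2\ge\rho-E-2q ,$$
and \eqref{e} follows.
\end{proof}

\begin{cor}\label{criterion}
$M$ is stable if and only if $\Q(h)>0$ for all nonzero $h\in W^{1,1}$ of charge $0\le q\le2$ and all nonzero $h\in W^{2,0}$ of charge $0\le q\le2n$.
\end{cor}

\begin{proof}
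The eigenspaces of $\Delta_E$ in $W^{1,1}$ and $W^{2,0}$ are finite dimensional and invariant under the skew-adjoint operator $\LT$. So they are spanned by tensors of definite charge. Conjugation reverses the charge and exchanges $W^{2,0}$ with $W^{0,2}$. Now apply Theorem \ref{dec}, \eqref{b} and \eqref{e}.
\end{proof}

\section{Circle bundles over Hermitian symmetric spaces}

\subsection{The classification}

Let $B$ be a compact K\"ahler--Einstein manifold of complex dimension $n\ge2$ with constant $E$. Write $K_B^{-1}=L^I$ with $I$ maximal. The unit circle bundle $M$ of $L^{-1}$ is a simply connected Sasaki--Einstein manifold \cite{BG}. Horizontal tensors of definite charge on $M$ are tensors on $B$ with values in some $L^k$, $k\in\mathbb Z$. Their charge is
\begin{equation}\label{q0}
q=kq_0,\qquad q_0=\frac{n+1}I,\qquad\text{so that}\quad E=2Iq_0 .
\end{equation}

\begin{lemma}\label{functions}
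The nonzero eigenvalues of $\Delta$ on functions of charge $0$ are at least $4n+4$. On functions of charge $q\ne0$ they are at least $q^2+2n|q|$, and holomorphic sections of $L^k$, $k>0$, give equality.
\end{lemma}

\begin{proof}
The first statement is the Lichnerowicz--Matsushima bound $\la_1(B)\ge2E$ \cite{Besse}. The second follows from $\|df\|^2=\|Df\|^2+q^2\|f\|^2$ and \eqref{KN}.
\end{proof}

Let now $B$ be Hermitian symmetric. If $B$ is a projective space, $M$ is a round sphere. If $B$ is reducible, it carries a parallel trace-free tensor $h$ of type $(1,1)$ with $\Ro^Hh=Eh$. Table \ref{t1} gives the eigenvalue $8-2E<0$, so $M$ is unstable. The other cases are listed in Table \ref{t2}. There $B=G/K$ and $M=G/[K,K]$, with $G$ simple and simply connected.

\begin{table}[h]
\small\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$M$&$n$&$I$&$a$&\sc stable&\sc $\nu$-stable\\ \hline
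$SU(l+m)/(SU(l)\times SU(m))$, $2\le l\le m$&$lm$&$l+m$&$2$&$l\ge3$ or $m\ge5$&$l\ge3$ and $m\ge4$\\ \hline
$\Spin(2m)/SU(m)$, $m\ge5$&$\frac{m(m-1)}2$&$2m-2$&$4$&$m\ge6$&$m\ge8$\\ \hline
$Sp(m)/SU(m)$, $m\ge3$&$\frac{m(m+1)}2$&$m+1$&$1$&$m=3$&$m=3$\\ \hline
$SO(n+2)/SO(n)$, $n\ge3$&$n$&$n$&$n-2$&no&no\\ \hline
$E_6/\Spin(10)$&$16$&$12$&$6$&no&no\\ \hline
$E_7/E_6$&$27$&$18$&$8$&yes&no\\ \hline
\end{tabular}
\medskip
\caption{Circle bundles over irreducible Hermitian symmetric spaces of rank $\ge2$}\label{t2}
\end{table}

\begin{thm}\label{main}
A manifold $M$ in Table \ref{t2} is stable, respectively $\nu$-stable, exactly in the cases shown. In all other cases it is unstable, respectively $\nu$-unstable.
\end{thm}

The proof takes the rest of this section. We use three classical facts.
\begin{enumerate}
\item[(H1)] Normalize the invariant inner product on $\mathfrak g$ so that the Casimir operator $\Cas_G$ equals $2E$ on the adjoint representation. On symmetric tensors on $B$ we have $P=\Cas_G-2E$. The endomorphism $2E-2\Ro^H$ is the Casimir operator $\Cas_K$ for the same inner product \cite{Ko1}.
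\item[(H2)] On tensors of type $(2,0)$, $\Ro^H$ has the two eigenvalues $-4q_0$ and $2aq_0$, with $a$ as in Table \ref{t2}. The second eigenspace consists of the $h$ with $h(v,v)=0$ for all $v$ in the $K$-orbit of the highest root vector \cite{CV,Bo}.
\item[(H3)] The sections of $L$ embed $B$ in projective space as an intersection of quadrics \cite{Li}. The vectors $v$ in (H2) are tangent to projective lines contained in $B$.
\end{enumerate}

The constants in (H2) are stated in our normalization $\Ric=Eg$, in which the maximal holomorphic sectional curvature of $B$ is $4q_0$.

\subsection{Tensors of type $(2,0)$}

Let $h\in W^{2,0}$ have norm $1$ and charge $kq_0$. By (H2), $\rho\le2aq_0$. With \eqref{q0}, formulas \eqref{a} and \eqref{c} give
\begin{align}
\Q(h)&\ge q_0\big[k^2q_0+(2n-4)k-4I-4a\big],\label{A}\\
\Q(h)&\ge q_0\big[k^2q_0-(2n+12)k+12(I-a)\big].\label{C}
\end{align}
Put $\sigma=n-I-a-2$. In the six rows of Table \ref{t2}, $\sigma$ equals
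$$(l-1)(m-1)-5,\qquad\frac{m^2-5m-8}2,\qquad\frac{m^2-m-8}2,\qquad-n,\qquad-4,\qquad-1 .$$
We have $q_0>1$ throughout the table. Every case marked as stable satisfies
\begin{equation}\label{numer}
\sigma\ge-1,\qquad I\ge2a+2 .
\end{equation}

\begin{lemma}\label{pos20}
If \eqref{numer} holds, then $\Q(h)>0$ for all $k\ge0$.
\end{lemma}

\begin{proof}
For $k=0$ use \eqref{C} and $I>a$. For $k=1$, the average of \eqref{A} and \eqref{C} is $q_0[q_0+4(I-2a-2)]>0$. For $k\ge2$, the right-hand side of \eqref{A} increases with $k$, and at $k=2$ it equals $4q_0(q_0+\sigma)>0$.
\end{proof}

The bound at $k=2$ is always attained.

\begin{lemma}\label{quad}
There is $h\in W^{2,0}$ with $\|h\|=1$ and $\Q(h)=4q_0(q_0+\sigma)$.
\end{lemma}

\begin{proof}
A basis of $H^0(B,L)$ gives functions $z_j$ on $M$ of charge $q_0$ with $D''z_j=0$. They map $M$ into the affine cone $\hat B$ over $B$. Let $F(x)=\sum F_{ij}x_ix_j$, with $F_{ij}=F_{ji}$, be a quadratic form vanishing on $\hat B$. Set
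$$h_{\al\be}=\sum F_{ij}\,D_\al z_i\,D_\be z_j .$$
This is a tensor of type $(2,0)$ and charge $2q_0$.

By \eqref{comm}, $D_{\bar\ga}D_\al z_i=-2q_0\de_{\al\ga}z_i$. Differentiating $F(z)=0$ gives $\sum F_{ij}z_iD_\be z_j=0$. It follows that $D''h=0$, and in particular $h\in W^{2,0}$.

If $v\in H^{1,0}$ projects to a vector tangent to a line in $B$, then $dz(v)\in\hat B$. So $h(v,v)=F(dz(v))=0$. By (H2) and (H3), $\Ro^Hh=2aq_0h$.

Suppose that $h=0$ for every $F$. Then every $F$ vanishes on the tangent space $\mathbb Cz+dz(H^{1,0})$ of $\hat B$. By (H3), $\hat B$ contains this space, so $B$ is a projective space, which we have excluded. We can therefore normalize some $h$, and \eqref{a} gives the stated value.
\end{proof}

\subsection{Tensors of type $(1,1)$}

Recall that a nonzero dominant weight in the root lattice of a simple Lie algebra dominates the highest short root. Recall also that the Casimir eigenvalue increases with the dominance order.

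\begin{lemma}\label{zero11}
Let $h\in W^{1,1}$ have norm $1$ and charge $0$. If $G$ is simply laced, then $\Q(h)\ge8$. If $G=Sp(m)$ with $m\ge2$, then $\Q(h)\ge8-4q_0$, and this value is attained.
\end{lemma}

\begin{proof}
The tensor $h$ descends to $B$. By Table \ref{t1} and (H1), $\Delta_Eh=(\Cas_G-2E+8)h$. The centre of $G$ acts trivially on $B$, so only highest weights in the root lattice occur. The trivial representation does not occur, since $h$ is trace-free and the isotropy representation is irreducible. In the simply laced case we conclude that $\Cas_G\ge2E$.

For $Sp(m)$ the highest short root corresponds to $\Lambda^2_0\mathbb C^{2m}$, where
$$\Cas_G=\frac{2Em}{m+1}=2E-4q_0 .$$
This gives the bound. The restriction of this representation to $U(m)$ is $\Lambda^2\mathbb C^m\oplus\overline{\Lambda^2\mathbb C^m}\oplus\mathfrak{sl}(m,\mathbb C)$. The last summand occurs among the trace-free tensors of type $(1,1)$ at the base point. By Frobenius reciprocity, $\Lambda^2_0\mathbb C^{2m}$ occurs among such tensor fields. It does not occur among $1$-forms, whose fibre is $S^2\mathbb C^m\oplus\overline{S^2\mathbb C^m}$. So these tensor fields are divergence-free.
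\end{proof}

\begin{lemma}\label{pos11}
In the cases marked as stable, $\Q(h)>0$ for all nonzero $h\in W^{1,1}$ of charge $q\ne0$.
\end{lemma}

\begin{proof}
Let $\|h\|=1$. Suppose first that $G$ is simply laced. Its Coxeter number is then $I$. Let $c$ be the smallest Coxeter number of a simple factor of $K$.

The trace-free tensors of type $(1,1)$ at the base point form a $K$-module without invariant vectors, whose weights lie in the root lattice of $[K,K]$. On this module, therefore, $\Cas_K\ge2Ec/I=4cq_0$. By (H1),
$$-2\rho\ge4(c-I)q_0 .$$
For $G=Sp(3)$ the same inequality holds with $c=0$. Since $|q|\ge q_0$, \eqref{d} yields
$$\Q(h)\ge8+q_0\big[q_0+2(n+2c-2I)\big].$$
For $G=SU(l+m)$, $\Spin(2m)$, $E_7$ we have $c=l$, $m$, $12$. Then $n+2c-2I$ equals $(l-2)m$, $(m^2-5m+8)/2$, $15$ respectively, and is non-negative. For $Sp(3)$ the bound is $8+\frac74(\frac74-4)>0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

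Consider a case marked as stable. Lemmas \ref{pos20}, \ref{zero11} and \ref{pos11} verify the conditions of Corollary \ref{criterion}. For $Sp(3)$ we use here that $8-4q_0=1$. So $M$ is stable.

For $Sp(m)/SU(m)$ with $m\ge4$ we have $q_0=\frac{m^2+m+2}{2m+2}>2$, and $M$ is unstable by Lemma \ref{zero11}. The other cases not marked as stable are
$$(l,m)=(2,2),\ (2,3),\ (2,4),\qquad\Spin(10)/SU(5),\qquad SO(n+2)/SO(n),\qquad E_6/\Spin(10).$$
Each has $\sigma\le-2$ and $q_0<2$, so it is unstable by Lemma \ref{quad}.

It remains to compare $\la_1$ with $2\Lambda=4n$ in the stable cases. By Lemma \ref{functions}, $\la_1-4n$ has the sign of
$$\phi=q_0^2+2nq_0-4n .$$
We have $\phi>0$ whenever $q_0\ge2$. This covers the first row when $(l-2)(m-2)\ge3$, and the second row when $m\ge8$. In the first row with $l=2$,
$$\phi=q_0^2-\frac{12m}{m+2}<0 .$$
Six cases are left:
$$\renewcommand{\arraystretch}{1.4}
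\begin{array}{c|cccccc}
&(l,m)=(3,3)&(l,m)=(3,4)&\Spin(12)&\Spin(14)&Sp(3)&E_7\\ \hline
q_0&\frac53&\frac{13}7&\frac85&\frac{11}6&\frac74&\frac{14}9\\
\phi&-\frac{29}9&\frac1{49}&-\frac{236}{25}&-\frac{131}{36}&\frac1{16}&-\frac{1748}{81}
\end{array}$$
This gives the last column of Table \ref{t2}.\qed

\section{Applications}

\subsection{The Ricci flow}

By results of Kr\"oncke \cite{Kr1,Kr2}, a $\nu$-stable Einstein metric $g$ is a local maximum of $\nu$ and is \emph{dynamically stable}. This means that the normalized Ricci flow starting from any metric sufficiently close to $g$ exists for all time and converges to $g$, up to diffeomorphisms and scaling. Theorem \ref{main} therefore has the following consequence.

\begin{cor}
The Sasaki--Einstein metrics on
$$Sp(3)/SU(3),\qquad SU(l+m)/(SU(l)\times SU(m))\ \ (l\ge3,\ m\ge4),\qquad\Spin(2m)/SU(m)\ \ (m\ge8)$$
are dynamically stable. They are simply connected, carry real Killing spinors, and are not locally symmetric.
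\end{cor}

For the last assertion, recall that a locally symmetric Sasakian manifold has constant curvature \cite{BG}. That would force $B$ to be a projective space.

\subsection{Cyclic quotients}

Let $M_N=M/\mathbb Z_N$ be the unit circle bundle of $L^{-N}$. The charges occurring on $M_N$ are the multiples of $Nq_0$. For $N=I$ the cone carries a parallel holomorphic volume form, so $M_I$ has real Killing spinors \cite{Bar}.

\begin{prop}\label{seven}
The unit circle bundle $\big(SO(5)/SO(3)\big)/\mathbb Z_3$ of the canonical bundle of the three-dimensional quadric is $\nu$-stable.
\end{prop}

\begin{proof}
Here $B=Sp(2)/U(2)$, $n=I=3$, $a=1$ and $q_0=4/3$. The charges are the multiples of $4$. By Corollary \ref{criterion} we must examine $W^{1,1}$ for $k=0$, and $W^{2,0}$ for $k=0$ and $k=3$. Lemma \ref{zero11}, \eqref{C} and \eqref{A} give the lower bounds $8/3$, $32$ and $8/3$ respectively. By Lemma \ref{functions}, $\la_1\ge16>12$.
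\end{proof}

For large $N$, no homogeneity is needed.

\begin{prop}
Let $B$ be a compact K\"ahler--Einstein manifold with constant $E$ and $H^1(B,T^{1,0}B)=0$. Suppose that its Einstein operator is $>-8$ on TT-tensors of type $(1,1)$. Then $M_N$ is $\nu$-stable for every $N\ge2I$.
\end{prop}

\begin{proof}
Nonzero charges satisfy $|q|\ge2n+2$, so only $q=0$ matters in Corollary \ref{criterion}. On tensors of charge $0$ in $W^{1,1}$ we have $\Delta_E=P+8>0$. On those in $W^{2,0}$, \eqref{b} gives $\Q(h)\ge0$. Equality means that $\bar h$, viewed as a $(0,1)$-form with values in $T^{1,0}B$, is $\bar\partial$-closed. It is also coclosed, so it vanishes by hypothesis. Finally, $\la_1>4n$ by Lemma \ref{functions}.
\end{proof}

\section{Appendix}

We give here the two computations omitted above.

\begin{proof}[Proof of Lemma \ref{cone}]
By homogeneity it suffices to work at $r=1$. The tensors $ru$ and $r^2h$ are parallel along the rays. For any such tensor $S$,
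\begin{equation}\label{radial}
\bar\nabla^*\bar\nabla(r^\xi S)=r^\xi\,\bar\nabla^*\bar\nabla S-\xi(\xi+2n)r^{\xi-2}S .
\end{equation}
Write $\varphi\odot\psi=\varphi\otimes\psi+\psi\otimes\varphi$. For $X$ tangent to $M$,
$$\bar\nabla_Xdr=X^\flat,\qquad\bar\nabla_Xu=\nabla_Xu-u(X)\,dr,\qquad\bar\nabla_Xh=\nabla_Xh-h(X,\cdot)\odot dr .$$
Taking a trace gives $\bdv(r^2h)=\dv h-(\tr h)\,dr$. Differentiating once more gives
\begin{align*}
\bar\nabla^*\bar\nabla(ru)&=\nabla^*\nabla u+u+2(\dv u)\,dr,\\
\bar\nabla^*\bar\nabla(r^2h)&=\nabla^*\nabla h+2h+2(\dv h)\odot dr-2(\tr h)\,dr\otimes dr .
\end{align*}
By the Gauss equation, the curvature action of $C$ sends a trace-free $h$ to $\Ro h+h$. This proves the formula for $\bar\Delta_E$. On $1$-forms we have $\bar\Delta=\bar\nabla^*\bar\nabla$ and $\Delta=\nabla^*\nabla+2n$. The last two formulas then follow from \eqref{radial} with $S=ru$ and $\xi=\pm1$.
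\end{proof}

\begin{proof}[Proof of Lemma \ref{cross}]
Repeated indices are summed. From the definition of $\Ro^H$,
$$(\Ro^Hh)_{\ga\be}=-R_{\ga\bar\al\be\bar\de}\,h_{\al\de},\qquad(\Ro^Hh)_{\al\bar\ga}=R_{\be\bar\ga\al\bar\de}\,h_{\de\bar\be}.$$
For $h\in W^{2,0}$ we have $D_{\bar\al}h_{\al\be}=0$. Therefore
$$\lan D_\ga h_{\al\be},D_\al h_{\ga\be}\ran=-\lan D_{\bar\al}D_\ga h_{\al\be},h_{\ga\be}\ran=\lan[D_\ga,D_{\bar\al}]h_{\al\be},h_{\ga\be}\ran .$$
By \eqref{comm},
$$[D_\ga,D_{\bar\al}]h_{\al\be}=-Eh_{\ga\be}-R_{\ga\bar\al\be\bar\de}h_{\al\de}+2qh_{\ga\be}.$$
This gives the first identity, because $\|h\|^2=\sum\|h_{\al\be}\|^2$.

For $h\in W^{1,1}$ we have $D_\be h_{\al\bar\be}=0$. In the same way,
$$\lan D_{\bar\ga}h_{\al\bar\be},D_{\bar\be}h_{\al\bar\ga}\ran=-\lan[D_\be,D_{\bar\ga}]h_{\al\bar\be},h_{\al\bar\ga}\ran ,$$
where
$$[D_\be,D_{\bar\ga}]h_{\al\bar\be}=-R_{\be\bar\ga\al\bar\de}h_{\de\bar\be}+Eh_{\al\bar\ga}+2qh_{\al\bar\ga}.$$
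The second identity follows, because now $\|h\|^2=2\sum\|h_{\al\bar\be}\|^2$.
\end{proof}

\begin{thebibliography}{SWW2}

\bibitem[Ba]{Bar} C. B\"ar, \emph{Real Killing spinors and holonomy}, Comm. Math. Phys. 154 (1993).

\bibitem[Be]{Besse} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[Bo]{Bo} A. Borel, \emph{On the curvature tensor of the Hermitian symmetric manifolds}, Ann. of Math. 71 (1960).

\bibitem[BG]{BG} C. P. Boyer and K. Galicki, \emph{Sasakian geometry}, Oxford University Press, 2008.

\bibitem[CV]{CV} E. Calabi and E. Vesentini, \emph{On compact, locally symmetric K\"ahler manifolds}, Ann. of Math. 71 (1960).

\bibitem[CHI]{CHI} H.-D. Cao, R. Hamilton and T. Ilmanen, \emph{Gaussian densities and stability for some Ricci solitons}, arXiv:math/0404165.

\bibitem[CH]{CH} H.-D. Cao and C. He, \emph{Linear stability of Perelman's $\nu$-entropy on symmetric spaces of compact type}, J. Reine Angew. Math. 709 (2015).

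\bibitem[vC]{vC} C. van Coevering, \emph{Deformations of Killing spinors on Sasakian and 3-Sasakian manifolds}, J. Math. Soc. Japan 69 (2017).

\bibitem[DWW]{DWW} X. Dai, X. Wang and G. Wei, \emph{On the stability of Riemannian manifold with parallel spinors}, Invent. Math. 161 (2005).

\bibitem[DNP]{DNP} M. J. Duff, B. E. W. Nilsson and C. N. Pope, \emph{Kaluza--Klein supergravity}, Phys. Rep. 130 (1986).

\bibitem[GHP]{GHP} G. W. Gibbons, S. A. Hartnoll and C. N. Pope, \emph{Bohm and Einstein--Sasaki metrics, black holes and cosmological event horizons}, Phys. Rev. D 67 (2003).

\bibitem[HRW]{HRW} G. Habib, K. Richardson and R. Wolak, \emph{Laplace and Dolbeault operators on Sasakian manifolds}, arXiv:2608.27569.

\bibitem[HS]{HS} H.-J. Hein and S. Sun, \emph{Calabi--Yau manifolds with isolated conical singularities}, Publ. Math. IH\'ES 126 (2017).

\bibitem[Ko1]{Ko1} N. Koiso, \emph{Rigidity and stability of Einstein metrics: the case of compact symmetric spaces}, Osaka J. Math. 17 (1980).

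\bibitem[Ko2]{Ko2} N. Koiso, \emph{Einstein metrics and complex structures}, Invent. Math. 73 (1983).

\bibitem[Kr1]{Kr1} K. Kr\"oncke, \emph{Stability and instability of Ricci solitons}, Calc. Var. Partial Differential Equations 53 (2015).

\bibitem[Kr2]{Kr2} K. Kr\"oncke, \emph{Stability of Einstein metrics under Ricci flow}, Comm. Anal. Geom. 28 (2020).

\bibitem[Li]{Li} W. Lichtenstein, \emph{A system of quadrics describing the orbit of the highest weight vector}, Proc. Amer. Math. Soc. 84 (1982).

\bibitem[MPR]{MPR} D. M\"uller, M. M. Peloso and F. Ricci, \emph{Analysis of the Hodge Laplacian on the Heisenberg group}, Mem. Amer. Math. Soc. 233 (2015); arXiv:1206.4540.

\bibitem[Sc]{Sch} P. Schwahn, \emph{The Lichnerowicz Laplacian on normal homogeneous spaces}, J. Reine Angew. Math. (2024).

\bibitem[SSW]{SSW} P. Schwahn, U. Semmelmann and G. Weingart, \emph{Stability of the non-symmetric space $E_7/PSO(8)$}, Adv. Math. 432 (2023).

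\bibitem[SWW1]{SWW1} U. Semmelmann, C. Wang and M. Y. Wang, \emph{On the linear stability of nearly K\"ahler 6-manifolds}, Ann. Global Anal. Geom. 57 (2020).

\bibitem[SWW2]{SWW2} U. Semmelmann, C. Wang and M. Y. Wang, \emph{Linear instability of Sasaki Einstein and nearly parallel $G_2$ manifolds}, Internat. J. Math. 33 (2022).

\bibitem[WW]{WW} C. Wang and M. Y. Wang, \emph{Instability of some Riemannian manifolds with real Killing spinors}, Comm. Anal. Geom. 30 (2022).

\end{thebibliography}

\end{document}
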